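\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\GL{\mathrm{GL}}
\def\Sym{\operatorname{Sym}}

\title{Motives over $\Z$ with the Hodge numbers of a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all large $n$ and all $d\geq 3$, we construct a motive over $\Q$ with rational coefficients and good reduction at every prime, whose Hodge numbers are those of the middle cohomology of a smooth hypersurface of degree $d$ in $\mathbb{P}^{n-1}$. Its $L$-function satisfies the Hasse--Weil conjecture. This answers two questions of Chenevier in large dimension, unconditionally.
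\end{abstract}

\tableofcontents

\section{Introduction}

Let $n,d\geq 3$, and let $Z\subset\mathbb{P}^{n-1}_\C$ be a smooth hypersurface of degree $d$. By an \emph{$(n,d)$-motive} we mean an effective motive\footnote{All motives are taken modulo homological equivalence.} $M$ over $\Q$, with coefficients in $\Q$ and pure of weight $n-2$, such that:
\begin{enumerate}
\item[$(i)$] $M$ has the same Hodge numbers as $H^{n-2}(Z)$;
\item[$(ii)$] $M$ has good reduction everywhere: for each prime $p$, it is a direct summand of the motive of a smooth projective $\Q$-scheme with good reduction at $p$;
\item[$(iii)$] there is a nondegenerate pairing $M\otimes M\to\Q(2-n)$, whose realizations are alternating for odd $n$ and symmetric for even $n$.
\end{enumerate}
In this paper, we show that $(n,d)$-motives exist as soon as $n$ is large.

The middle cohomology of a hypersurface that is smooth over $\Z$ would be such a motive. No such hypersurface with $n,d\geq3$ is known. There is none for $n=3$, by the theorem of Fontaine \cite{Fo} and Abrashkin \cite{Ab}. Using the explicit formula in the manner of Mestre \cite{Me}, Chenevier \cite[\S1.2]{Ch} proved that, under the Hasse--Weil conjecture, there is none with $n(d-2)/d\leq 555.6408$, and none with $n(d-2)/d\leq 661.168$ if $n$ is odd.

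This obstruction sees only the motive. Chenevier therefore asked for which $(n,d)$ there is a motive with coefficients in $\overline{\Q}$ satisfying $(i)$ and having good reduction everywhere, and whether it can be chosen with coefficients in $\Q$ and with a pairing as in $(iii)$ \cite[\S1.4, Questions C and D]{Ch}. For odd $n$, he gave automorphic evidence. Using sums of elliptic and Siegel modular forms, he found level one automorphic representations with the required weights for all $d$ when $n\geq 11139$, and for $d=3$ when $n\geq4893$. He also found one for $(n,d)=(2773,3)$. For each odd $n\geq 11139$, he obtained rational Satake parameters for infinitely many $d$. The passage from these representations to motives is conditional in his work.

\subsection{Results and methods}

\begin{theorem}\label{thm1}
Let $n,d\geq3$, and assume that
\[
\frac{n(d-2)}{d}\geq\begin{cases}3600 & n\text{ odd},\\ 9000 & n\text{ even}.\end{cases}
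\]
Then an $(n,d)$-motive exists. In particular, one exists for every $d\geq 3$ if $n\geq10800$ is odd or $n\geq 27000$ is even.
\end{theorem}

Write $\Lambda(s,M)$ for the completed $L$-function of $M$, normalized to have centre $s=1/2$, and put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$.

\begin{theorem}\label{thm2}
The motive $M$ in Theorem \ref{thm1} can be chosen so that $\Lambda(s,M)$ is meromorphic on $\C$ and $\Lambda(1-s,M)=\pm\Lambda(s,M)$. Moreover, $\Lambda(s,M)\,\xi(s)^{-r}$ is entire and bounded in vertical strips, where $r$ is the number of Tate summands of $M$.
\end{theorem}

Thus both questions have a positive answer in this range, for both parities and in every degree. We do not decide whether the hypersurfaces themselves exist. We also leave open the questions between Chenevier's lower bounds and our constants, which are not optimal.

We prove Theorem \ref{thm1} in \S\ref{sec:odd} and \S\ref{sec:even}, and Theorem \ref{thm2} in \S\ref{sec:L}. As in \cite{Ch}, we look for $M$ as a large direct sum, and we use that the Hodge numbers are nearly Gaussian as a function of $p-q$. Our summands are tensor products of symmetric powers of motives of elliptic cusp forms. There are three difficulties.

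First, cusp forms of level one give no Hodge numbers with $|p-q|$ in
\[
L=\{1,3,5,7,9,13\},
\]
where those of $Z$ are largest. Tensor products do give them, but at the cost of larger values of $|p-q|$, and these costs must fit under the Gaussian curve.

Second, rationality forces us to take all eigenforms of a given weight together, which imposes congruences on the Hodge numbers. We remove these with symmetric powers of the three rational eigenforms of weights $12$, $16$ and $18$.

Third, for even $n$ we have no summands supported on a single nonzero value of $|p-q|$. We reduce to the odd case by dividing by the motive of Ramanujan's form $\Delta$. The remainder of the division is exponentially small and can be absorbed.

The analytic estimates that we need are proved in \S\ref{sec:gauss}.

\section{Preliminaries about Hodge polynomials}

For a pure motive $M$, put $P(M)=\sum h^{p,q}(M)\,t^{p-q}$. This Laurent polynomial is additive and multiplicative in $M$, and is unchanged by Tate twists. Its value at $t=1$ is the rank of $M$. We write
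\[
e_i=t^i+t^{-i},\qquad\text{so that}\qquad e_ie_j=e_{i+j}+e_{i-j}.
\]
The coefficient of $t^i$ in a Laurent polynomial $g$ is denoted by $g_i$.

\subsection{Blocks}

For odd $c\geq 11$, let $s_c$ be the dimension of the space of cusp forms of weight $c+1$ for $\mathrm{SL}_2(\Z)$. We have $1\leq s_c\leq (c+1)/12$ for $c\neq13$, and $s_{11}=s_{15}=s_{17}=s_{19}=1$.

By Deligne \cite{De} and Scholl \cite{Sc}, this space of cusp forms has an effective motive $S_c$ over $\Q$ with coefficients in $\Q$. It has weight $c$, and
\[
P(S_c)=s_ce_c.
\]
For any $N\geq3$, it is cut out of the Kuga--Sato variety of dimension $c$ and level $N$ by Scholl's projector, followed by averaging over $\GL_2(\Z/N)$. That variety is smooth and projective over $\Z[1/N]$, so $S_c$ has good reduction everywhere. The projector is its own transpose, so Poincar\'e duality gives a nondegenerate pairing $S_c\otimes S_c\to\Q(-c)$ with alternating realizations.

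We denote by $\Sym^kS_c$ the summand of $S_c^{\otimes k}$ whose realizations are the $k$-th symmetric powers. It is also cut out by a self-adjoint projector. If $s_c=1$, then
\begin{equation}\label{eq:sym}
e_0=2P(\Sym^0S_c),\quad e_c=P(S_c),\quad e_{kc}=P(\Sym^kS_c)-P(\Sym^{k-2}S_c)\quad(k\geq2).
\end{equation}

\begin{definition}
An \emph{atom} is one of the following motives:
\begin{enumerate}
\item[(a)] $\Sym^kS_{15}$ or $\Sym^kS_{17}$, with $k\geq0$;
\item[(b)] $S_c$ with $c\geq 15$, or $S_{15}\otimes S_{17}$, or $S_{17}\otimes S_{19}$;
\item[(c)] $\Sym^2S_a\otimes S_c$, with $a\in\{15,17\}$, $c\geq15$ and $|2a-c|\neq11$.
\end{enumerate}
A \emph{block} is a motive $\Sym^jS_{11}\otimes N$, where $j\geq0$ and $N$ is an atom. A Laurent polynomial is \emph{realizable} if it is a finite sum of polynomials $P(B)$ of blocks $B$, with repetitions allowed.
\end{definition}

By the Clebsch--Gordan rule, the set of realizable polynomials is stable under multiplication by $e_{11}=P(S_{11})$ and by $e_{11}^2-1=P(\Sym^2S_{11})$.

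\subsection{The Hodge numbers of a hypersurface}

From now on, $h=\sum h_it^i$ is the Hodge polynomial of the primitive part of $H^{n-2}(Z)$. Its exponents satisfy $i\equiv n \pmod 2$ and $|i|\leq n-2$.

\begin{lemma}\label{lem:reduce}
If $h$ is realizable, then there is an $(n,d)$-motive that is a direct sum of Tate twists of blocks.
\end{lemma}

\begin{proof}
The polynomial of $H^{n-2}(Z)$ is $h$ or $h+1$. The trivial motive is a block, so this polynomial has the form $\sum_\alpha P(B_\alpha)$. The weight $w_\alpha$ of $B_\alpha$ equals $\deg P(B_\alpha)$. There is no cancellation in the sum, so $w_\alpha\leq n-2$ and $w_\alpha\equiv n\pmod2$. Hence
\[
M=\bigoplus_\alpha B_\alpha\otimes\Q\big((w_\alpha-n+2)/2\big)
\]
is effective of weight $n-2$ and satisfies $(i)$. It inherits $(ii)$ and $(iii)$ from the $S_c$.
\end{proof}

By Griffiths \cite{Gr}, $h_i$ is the coefficient of $T^{(n(d-2)-id)/2}$ in
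\begin{equation}\label{eq:griffiths}
(1+T+\dots+T^{d-2})^n.
\end{equation}
The coefficients of this polynomial are symmetric and log-concave, with no internal zeros \cite{St}. So the sequence $(h_i)_{i\equiv n \bmod 2}$ is log-concave, and is nonincreasing for $i\geq0$. Put
\[
v=\frac{n(d-2)}{3d},\qquad \gamma(u)=\exp\Big(-\frac{u^2}{2v}\Big),\qquad H=\frac{(d-1)^n}{\pi d}\sqrt{\frac{2\pi}{v}}.
\]
We assume throughout that $v\geq1200$. Note that $3v\leq n\leq 9v$ and $\deg h>3v-2$.

\begin{lemma}\label{lem:estimates}
Let $i\equiv n\pmod 2$.
\begin{enumerate}
\item[(a)] If $|i|\leq\deg h-22$, then $h_i\geq n^{10}$.
\item[(b)] We have $|h_i/H-\gamma(i)|\leq 1/n$. In particular, $H\geq n^{10}/2$.
\item[(c)] If $n$ is even, then $\big|\sum_{k\in\Z}(-1)^kh_{i+22k}\big|\leq H\sqrt v\,\exp(-v/99)$.
\end{enumerate}
\end{lemma}

The proof is given in \S\ref{sec:gauss}.

\section{The case of odd $n$}\label{sec:odd}

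In this section, we give a criterion for a polynomial with odd exponents to be realizable, and we apply it to $h$.

\subsection{Differences of realizable polynomials}

\begin{lemma}\label{lem:difference}
For each odd $i$ with $1\leq i\leq139$, there are realizable polynomials $B_i^+$ and $B_i^-$ with odd exponents such that
\[
e_i=B_i^+-B_i^-,\qquad \deg B_i^-\leq2805,\qquad B_i^-(1)\leq10^5.
\]
\end{lemma}

\begin{proof}
Choose $u\in11\Z$ and $u'\in15\Z$ with $u-u'=i$. Adding $165$ to both changes $u+u'$ by $330$, which is prime to $17$. We may therefore arrange that
\[
u+u'\in17\Z,\qquad |u+u'|\leq 330\cdot17/2=2805.
\]
Now write $e_i=e_ue_{u'}-e_{u+u'}$, and expand $e_u$, $e_{u'}$ and $e_{u+u'}$ by \eqref{eq:sym}, with $c=11$, $15$ and $17$ respectively. This expresses $e_i$ as a signed sum of polynomials of blocks. Their degrees are odd and at most $|u|+|u'|=\max(i,|u+u'|)\leq2805$.

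The terms in the expansion of $e_{kc}$ have total rank $\max(2k,2)$. Since $|u|,|u'|\leq1472$, the blocks that occur have total rank at most $266\cdot196+330<10^5$.
\end{proof}

\subsection{A criterion for realizability}

\begin{proposition}\label{prop:criterion}
Let $g=\sum g_ie_i$, where $i$ runs over the positive odd integers and the $g_i$ are nonnegative integers. Assume that $w=\deg g\geq3000$, that $g_i\geq w^4$ for all odd $i\leq w-22$, and that there is a real number $A>0$ such that, for odd $i$,
\begin{align}
g_i\leq A\quad\text{and}\quad g_i-w^4&\geq0.85A && (i\in L),\label{eq:c1}\\
g_i-w^4&\geq0.61A && (15\leq i\leq33),\label{eq:c2}\\
g_i-w^4&\geq0.99A\exp(-i^2/2400) && (37\leq i\leq67).\label{eq:c3}
\end{align}
Then $g$ is realizable.
\end{proposition}

\begin{proof}
We subtract realizable polynomials from $g$ in several steps.

\smallskip
\emph{Step 1: a reserve.} With the notation of Lemma \ref{lem:difference}, subtract
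\[
R=11\sum_{i\leq 139,\ i\text{ odd}}B_i^-.
\]
We have $\deg R\leq2805\leq w-22$ and $R(1)<10^8$.

\smallskip
\emph{Step 2: exponents above $139$.} Every odd $i\geq141$ can be written as $11a+15b$ with $a,b\geq0$. The polynomial
\[
T_i=P(\Sym^aS_{11}\otimes\Sym^bS_{15})
\]
equals $e_i$ plus terms of degree at most $i-22$, and $T_i(1)\leq i^2$.

For $i=w,w-2,\dots,141$ in turn, write the current coefficient of $e_i$ as $ms_i+m'$ with $0\leq m'<s_i$, and subtract $mP(S_i)+m'T_i$. This clears the coefficient of $e_i$. The reserve and all the terms $m'T_i$ together have value less than $10^8+w^4/2<w^4$ at $t=1$. So, before its own turn, a coefficient with $i\leq w-22$ drops by less than $w^4$, and a coefficient with $i>w-22$ does not change. Thus $m\geq0$ at every stage.

We are left with a polynomial $g'$ of degree at most $139$, such that $g_i-w^4\leq g_i'\leq g_i$ for $i\leq139$.

\smallskip
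\emph{Step 3: exponents in $L$.} Write
\[
[a,c]=\frac{1}{s_c}P(\Sym^2S_a\otimes S_c)=e_{2a+c}+e_c+e_{|2a-c|},
\]
and consider
\begin{align*}
F_1&=0.42\,[11,23]+0.23\,[15,29]+0.20\,[15,31]+0.15\,[17,33],\\
F_3&=0.49\,[11,19]+0.25\,[15,27]+0.18\,[15,33]+0.08\,[17,31],\\
F_5&=0.52\,[11,17]+0.36\,[11,27]+0.12\,[15,25],\\
F_7&=0.55\,[11,15]+0.30\,[11,29]+0.15\,[15,23],\\
F_9&=[11,31],\qquad F_{13}=[17,21].
\end{align*}
All these brackets come from blocks with $s_c\leq2$. In $F_\ell$, the coefficient of $e_\ell$ is $1$, and no other exponent from $L$ occurs. We also use the blocks $S_{11}\otimes S_{15}\otimes S_{17}$ and $S_{11}\otimes S_{17}\otimes S_{19}$, in the combination
\[
F=0.457\,(e_{43}+e_{21}+e_{13}+e_9)+0.393\,(e_{47}+e_{25}+e_{13}+e_9).
\]
Put
\[
G=AF+\sum_{\ell=1,3,5,7}g'_\ell F_\ell+\sum_{\ell=9,13}(g'_\ell-0.85A)F_\ell.
\]
By \eqref{eq:c1}, all multipliers are nonnegative. By construction, $G_\ell=g'_\ell$ for $\ell\in L$. Again by \eqref{eq:c1}, we have $G\leq A\Phi$ coefficientwise, where
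\[
\Phi=F+F_1+F_3+F_5+F_7+0.15\,(F_9+F_{13}).
\]
The nonzero coefficients $\Phi_i$ with $i>0$ and $i\notin L$ are listed below. The rows labelled $\kappa_i$ give $0.99\exp(-i^2/2400)$, rounded down.
\[
\begin{array}{c|cccccccccc}
i&15&17&19&21&23&25&27&29&31&33\\ \hline
\Phi_i&.55&.52&.49&.607&.57&.513&.61&.53&.43&.33
\end{array}
\]
\[
\begin{array}{c|cccccccc}
i&37&39&41&43&45&47&49&51\\ \hline
\Phi_i&.55&.52&.49&.457&.42&.393&.36&.30\\
\kappa_i&.559&.525&.491&.458&.425&.394&.364&.334
\end{array}
\]
\[
\begin{array}{c|cccccccc}
i&53&55&57&59&61&63&65&67\\ \hline
\Phi_i&.30&.27&.25&.23&.20&.18&.08&.15\\
\kappa_i&.307&.280&.255&.232&.210&.189&.170&.152
\end{array}
\]
By \eqref{eq:c2} and \eqref{eq:c3}, it follows that $G\leq g'$ coefficientwise.

Now $G$ is a combination of polynomials of blocks with nonnegative real multiplicities. Round each multiplicity down to an integer, and subtract the result from $g'$. What remains has nonnegative integer coefficients. Each exponent in $L$ occurs in at most four of these blocks, with coefficient at most $2$. So the remaining coefficients with $i\in L$ are less than $8$.

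\smallskip
\emph{Step 4: the remainder.} For each positive odd $i\leq139$ outside $L$, we have $1\leq s_i\leq11$. Subtract as many copies of $P(S_i)$ as possible. This leaves $\sum_{i\leq139}\epsilon_ie_i$, with integers $0\leq\epsilon_i\leq11$. Adding back the reserve gives
\[
R+\sum_i\epsilon_ie_i=\sum_i\big((11-\epsilon_i)B_i^-+\epsilon_iB_i^+\big),
\]
which is realizable. Hence so is $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for odd $n$]
We apply Proposition \ref{prop:criterion} to $g=h$, with $A=(1+1/n)H$. Here $3598<w<n$, and Lemma \ref{lem:estimates}(a) gives $h_i\geq w^4$ for $i\leq w-22$. By Lemma \ref{lem:estimates}(b), we have $h_i\leq A$ and $w^4\leq H/n$.

For $i\leq67$ we have $\exp(-i^2/2400)>0.15$. Since $v\geq1200$ and $n\geq3600$, it follows that
\[
h_i-w^4\geq H\Big(\exp(-i^2/2400)-\frac2n\Big)\geq0.99A\exp(-i^2/2400).
\]
The right-hand side exceeds $0.92A$ for $i\leq13$, and $0.62A$ for $i\leq33$. So \eqref{eq:c1}--\eqref{eq:c3} hold. Thus $h$ is realizable, and Lemma \ref{lem:reduce} applies.
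\end{proof}

\section{The case of even $n$}\label{sec:even}

In this section, $n$ is even and $v\geq3000$.

\subsection{Division by $e_{11}$}

For odd $j>0$, put
\[
x_j=\sum_{k\geq0}(-1)^kh_{j+11+22k},\qquad x=\sum_jx_je_j.
\]
Comparing coefficients gives
\begin{equation}\label{eq:division}
h=e_{11}x+r_0+\sum_{i=2,4,6,8,10}r_ie_i,\qquad r_i=\sum_{k\in\Z}(-1)^kh_{i+22k}.
\end{equation}
By Lemma \ref{lem:estimates}(c), we have $|r_i|\leq\rho$, where $\rho=H\sqrt v\exp(-v/99)$. Since $n\leq9v$, and $v^{3/2}\exp(-v/99)<2\cdot10^{-8}$ for $v\geq3000$, we get
\begin{equation}\label{eq:rho}
80\rho\leq\frac{H}{400n}.
\end{equation}

\begin{lemma}\label{lem:quotient}
For all odd $j>0$, we have $x_j\geq h_{j+11}/n$ and $|2x_j/H-\gamma(j)|\leq0.0625$.
\end{lemma}

\begin{proof}
We have $\gamma(12)-\gamma(34)\geq 506\,\gamma(34)/v\geq400/v\geq 1200/n$. By Lemma \ref{lem:estimates}(b), this gives $h_{34}\leq(1-1/n)h_{12}$. By log-concavity, $h_{i+22}\leq(1-1/n)h_i$ for all even $i\geq12$. The terms of the alternating series defining $x_j$ are nonincreasing, so
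\[
x_j\geq h_{j+11}-h_{j+33}\geq h_{j+11}/n.
\]

For the second claim, put $\Gamma_j=\sum_{k\geq0}(-1)^k\gamma(j+11+22k)$. Truncate the series for $x_j/H$ and for $\Gamma_j$ after $m=\lceil\sqrt v/4\rceil$ terms. The two tails have the same sign, and each is bounded by its first term. As $\gamma(22m)\leq \exp(-15)$ and $n\geq3v$, Lemma \ref{lem:estimates}(b) gives
\[
|x_j/H-\Gamma_j|\leq\frac{m+1}{n}+\exp(-15)\leq0.0018.
\]

Let $\psi$ be the $44$-periodic function equal to $1$ on $(-11,11)$ and to $-1$ on $(11,33)$. Then
\[
2\Gamma_j-\gamma(j)=\int_0^\infty\psi(u)\,\gamma'(j+u)\,du.
\]
The primitive of $\psi$ that vanishes at $0$ itself has a primitive bounded by $121/2$. Two integrations by parts give
\[
|2\Gamma_j-\gamma(j)|\leq\frac{121}{2}\Big(|\gamma''(j)|+\int_0^\infty|\gamma'''(u)|\,du\Big).
\]
On $[0,\infty)$, the function $\gamma''$ increases from $-1/v$ to $2\exp(-3/2)/v$ and then decreases to $0$. So the right-hand side is at most $121(1+2\exp(-3/2))/v\leq176/v\leq0.0587$. Adding twice the previous error proves the claim.
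\end{proof}

\subsection{Absorbing the remainder}

\begin{proof}[Proof of Theorem \ref{thm1} for even $n$]
By repeatedly subtracting $22$, the numbers $30$, $60$, $90$, $120$, $150$ are brought to $8$, $-6$, $2$, $10$, $-4$ respectively. Using $e_m+e_{m-22}=e_{11}e_{m-11}$, we can therefore write each of $e_2,e_4,\dots,e_{10}$ as $\pm e_{30k}+e_{11}y'$, for a different $k\in\{1,\dots,5\}$ in each case. Here $y'$ is symmetric, has odd exponents, has degree at most $139$, and has coefficients in $\{0,\pm1\}$.

Expand the $e_{30k}$ by \eqref{eq:sym} with $c=15$. Then \eqref{eq:division} becomes
\[
h=e_{11}(x+y)+B^+-B^-.
\]
Here $y$ has integer coefficients, $\deg y\leq139$ and $|y_j|\leq5\rho$. The polynomials $B^\pm$ are realizable, have even exponents, and have degree at most $150$. Moreover, $B^-(1)\leq(1+3+\dots+11)\rho=36\rho$.

Put $g=x+y-e_{11}B^-$. Then
\[
h=e_{11}g+B^++(e_{11}^2-1)B^-.
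\]
So $h$ is realizable if $g$ is, and we check the hypotheses of Proposition \ref{prop:criterion} for $g$. We have $g_j=x_j$ for $j>161$, and $|g_j-x_j|\leq80\rho$ for $j\leq161$. In particular, $w=\deg g=\deg h-11$ lies between $3000$ and $n$.

For $j>161$, Lemma \ref{lem:quotient} gives $g_j\geq0$. If also $j\leq w-22$, it gives $g_j\geq n^9$, by Lemma \ref{lem:estimates}(a). For $j\leq161$, we have
\[
h_{j+11}\geq h_{172}\geq H\big(\exp(-172^2/6000)-1/n\big)\geq H/200.
\]
So Lemma \ref{lem:quotient} and \eqref{eq:rho} give $g_j\geq H/(400n)\geq n^4$. Thus all $g_j$ are nonnegative, and $g_j\geq w^4$ for $j\leq w-22$.

By Lemma \ref{lem:quotient}, \eqref{eq:rho} and $H\geq n^{10}/2$, both $2g_j/H$ and $2(g_j-w^4)/H$ lie within $0.063$ of $\gamma(j)$. Take $A=1.063\,H/2$, so that $g_j\leq A$ for all $j$. Conditions \eqref{eq:c1} and \eqref{eq:c2} follow from
\[
\gamma(13)-0.063>0.909>0.85\cdot1.063,\qquad \gamma(33)-0.063>0.77>0.61\cdot1.063.
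\]
For $37\leq j\leq67$, put $z=\exp(-j^2/6000)$. Then $z\leq\gamma(j)$ and $0.47\leq z\leq0.8$. Condition \eqref{eq:c3} follows from
\[
z-0.063-1.063\,z^{5/2}\geq0.
\]
This holds at $z=0.47$ and at $z=0.8$, and hence in between by concavity.

Therefore $g$ and $h$ are realizable, and Lemma \ref{lem:reduce} applies.
\end{proof}

\section{The $L$-functions}\label{sec:L}

We use the following results. Let $f$ and $f'$ be cuspidal eigenforms of level one.
\begin{enumerate}
\item[$(1)$] For $k\geq1$, the lift $\Sym^kf$ is a cuspidal automorphic representation of $\GL_{k+1}$ \cite{NT}.
\item[$(2)$] The products $f\boxtimes f'$ and $\Sym^2f\boxtimes f'$ exist on $\GL_4$ and $\GL_6$, as isobaric sums of unitary cuspidal representations \cite{Ra,KS}.
\item[$(3)$] For unitary cuspidal $\pi$ and $\pi'$, the completed Rankin--Selberg $L$-function of $\pi\times\pi'$ is meromorphic and satisfies the standard functional equation. It is entire and bounded in vertical strips unless $\pi'\cong\pi^\vee\otimes|\det|^{\sqrt{-1}\,\theta}$ for some real $\theta$ \cite{JPSS,MW,GS}.
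\end{enumerate}
The lifts in $(1)$ and $(2)$ have the expected local parameters at every place, including the archimedean one.

\begin{proof}[Proof of Theorem \ref{thm2}]
The motive that we constructed is a sum of Tate twists of blocks, and each trivial block contributes a factor $\xi(s)$. Let $B=\Sym^jS_{11}\otimes N$ be a nontrivial block. It is enough to show that $\Lambda(s,B)$ is entire, is bounded in vertical strips, and satisfies the functional equation.

After extending coefficients, the realizations of the atom $N$ split into pieces indexed by eigenforms. By $(1)$ and $(2)$, these pieces correspond to isobaric representations of level one. Hence
\[
\Lambda(s,B)=\prod_\pi\Lambda(s,\Sym^j\Delta\times\pi),
\]
where $\pi$ runs over their cuspidal constituents. Since $B$ is self-dual up to a Tate twist and all conductors are $1$, statement $(3)$ gives $\Lambda(1-s,B)=\pm\Lambda(s,B)$.

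The eigenvalues of the infinitesimal character of $\pi$ are among the numbers $i/2$, where $i$ is an exponent of $P(N)$. They are real, and $\Sym^j\Delta$ is self-dual. So the exception in $(3)$ can occur only if $\pi\cong\Sym^j\Delta$.

The exponents of $P(\Sym^jS_{11})$ are $11j,11j-22,\dots,-11j$, and they include $0$ or $11$. Neither $0$ nor $11$ is an exponent for an atom of type (b) or (c). If $N=\Sym^kS_a$ with $a\in\{15,17\}$ and $k\geq1$, then there is a single constituent $\pi$, and consecutive exponents differ by $2a\neq22$. If $N$ is trivial, then $j\geq1$. Thus the exception never occurs.
\end{proof}

\section{Estimates for the Hodge numbers}\label{sec:gauss}

In this section, we prove Lemma \ref{lem:estimates}. We use the description of the $h_i$ by a random walk given in \cite[\S2.2]{Ch}. Part (b) is a local limit theorem, which we prove in order to have a constant that is uniform in $d$.

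\begin{proof}[Proof of Lemma \ref{lem:estimates}]
For (a), let $0\leq i\leq\deg h-22$. The corresponding exponent of $T$ in \eqref{eq:griffiths} is at least $11d\geq33$, and at most half the degree. By unimodality, $h_i$ is at least the coefficient of $T^{33}$. That coefficient is at least $\binom{n}{33}\geq(n/33)^{33}\geq n^{10}$.

For (b) and (c), let $Y$ be uniformly distributed on $\{(2k-d)/d:1\leq k\leq d-1\}$, and let $X$ be a sum of $n$ independent copies of $Y$. Then $X$ takes values in $n+\frac2d\Z$, and
\[
h_i=(d-1)^n\operatorname{Prob}(X=i).
\]
The variable $Y$ has variance $\sigma^2=(d-2)/(3d)=v/n$ and characteristic function
\[
\varphi(u)=\frac{\sin((d-1)u/d)}{(d-1)\sin(u/d)}.
\]
Put $u_0=\pi d/(d-1)$, so that $\pi<u_0\leq3\pi/2$. All nonzero Taylor coefficients of $\log(\sin z/z)=-z^2/6-\cdots$ are negative, and $\sin z\geq2z/\pi$ on $[0,\pi/2]$. Therefore
\begin{equation}\label{eq:phi}
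|\varphi(u)|\leq\begin{cases}\exp(-\sigma^2u^2/2)& |u|\leq u_0,\\ u_0/(2|u|)& u_0\leq|u|\leq\pi d/2.\end{cases}
\end{equation}

Since $Y^2\leq3\sigma^2$, the fourth moment of $Y$ is at most $3\sigma^4$. Hence both $\varphi(u)$ and $\exp(-\sigma^2u^2/2)$ lie between $1-\sigma^2u^2/2$ and $1-\sigma^2u^2/2+\sigma^4u^4/8$. For $|u|\leq u_0$, it follows that
\begin{equation}\label{eq:compare}
|\varphi(u)^n-\exp(-vu^2/2)|\leq\frac{n\sigma^4u^4}{8}\exp\big(-(n-1)\sigma^2u^2/2\big).
\end{equation}
Fourier inversion gives
\begin{align*}
\frac{h_i}{H}&=\sqrt{\frac{v}{2\pi}}\int_{-\pi d/2}^{\pi d/2}\varphi(u)^n\cos(iu)\,du,\\
\gamma(i)&=\sqrt{\frac{v}{2\pi}}\int_{-\infty}^{\infty}\exp(-vu^2/2)\cos(iu)\,du.
\end{align*}
By \eqref{eq:compare}, the range $|u|\leq u_0$ contributes at most $\frac{3}{8n}\big(\frac{n}{n-1}\big)^{5/2}$ to the difference. By \eqref{eq:phi}, the range $|u|>u_0$ contributes at most $2^{-n}+\exp(-\pi^2v/2)$. The total is less than $1/n$. This proves the inequality in (b), and the bound on $H$ then follows from (a).

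For (c), let $U$ be the set of odd multiples of $\pi/22$ in $(-\pi d/2,\pi d/2]$. It has $11d$ elements. For $z\in\frac2d\Z$, the average of $\exp(\sqrt{-1}\,uz)$ over $u\in U$ is $(-1)^k$ if $z=22k$ with $k\in\Z$, and is $0$ otherwise. Taking $z=X-i$ and then expectations, we get
\[
\Big|\sum_k(-1)^kh_{i+22k}\Big|\leq\frac{(d-1)^n}{11d}\sum_{u\in U}|\varphi(u)|^n
=\frac{\pi H}{11}\sqrt{\frac{v}{2\pi}}\sum_{u\in U}|\varphi(u)|^n.
\]
By \eqref{eq:phi}, the last sum is at most
\[
2\sum_{m\geq1\text{ odd}}\exp\Big(-\frac{m^2\pi^2v}{968}\Big)+3\cdot2^{-n}\leq3\exp(-v/99).
\]
Since $3\pi/(11\sqrt{2\pi})<1$, this proves (c).
\end{proof}

\begin{thebibliography}{JPSS83}

\bibitem[Abr87]{Ab}
V.~A. Abrashkin.
\newblock Galois modules of group schemes of period $p$ over the ring of Witt vectors.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 51:691--736, 1987.

\bibitem[Che26]{Ch}
G.~Chenevier.
\newblock On smooth projective hypersurfaces over $\Z$.
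\newblock {\em arXiv preprint arXiv:2611.41105}, 2026.

\bibitem[Del71]{De}
P.~Deligne.
\newblock Formes modulaires et repr\'esentations $\ell$-adiques.
\newblock In {\em S\'eminaire Bourbaki 1968/69}, Exp.~355, Lecture Notes in Math. 179, pages 139--172. Springer, 1971.

\bibitem[Fon85]{Fo}
J.-M. Fontaine.
\newblock Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$.
\newblock {\em Invent. Math.}, 81:515--538, 1985.

\bibitem[Gri69]{Gr}
P.~A. Griffiths.
\newblock On the periods of certain rational integrals I, II.
\newblock {\em Ann. of Math.}, 90:460--541, 1969.

\bibitem[GS01]{GS}
S.~Gelbart and F.~Shahidi.
\newblock Boundedness of automorphic $L$-functions in vertical strips.
\newblock {\em J. Amer. Math. Soc.}, 14:79--107, 2001.

\bibitem[JPSS83]{JPSS}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~A. Shalika.
\newblock Rankin--Selberg convolutions.
\newblock {\em Amer. J. Math.}, 105:367--464, 1983.

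\bibitem[KS02]{KS}
H.~H. Kim and F.~Shahidi.
\newblock Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$.
\newblock {\em Ann. of Math.}, 155:837--893, 2002.

\bibitem[Mes86]{Me}
J.-F. Mestre.
\newblock Formules explicites et minorations de conducteurs de vari\'et\'es alg\'ebriques.
\newblock {\em Compositio Math.}, 58:209--232, 1986.

\bibitem[MW89]{MW}
C.~M{\oe}glin and J.-L. Waldspurger.
\newblock Le spectre r\'esiduel de $\GL(n)$.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup.}, 22:605--674, 1989.

\bibitem[NT21]{NT}
J.~Newton and J.~A. Thorne.
\newblock Symmetric power functoriality for holomorphic modular forms.
\newblock {\em Publ. Math. IH\'ES}, 134:1--116, 2021.

\bibitem[Ram00]{Ra}
D.~Ramakrishnan.
\newblock Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$.
\newblock {\em Ann. of Math.}, 152:45--111, 2000.

\bibitem[Sch90]{Sc}
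A.~J. Scholl.
\newblock Motives for modular forms.
\newblock {\em Invent. Math.}, 100:419--430, 1990.

\bibitem[Sta89]{St}
R.~P. Stanley.
\newblock Log-concave and unimodal sequences in algebra, combinatorics, and geometry.
\newblock {\em Ann. New York Acad. Sci.}, 576:500--535, 1989.

\end{thebibliography}

\end{document}
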